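\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Space-Time of Cubes and Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that the Dirac equation, and spin itself, follow from
the discreteness of space-time. Existing rigorous versions of this idea in
three dimensions keep only part of the lattice symmetry, or assume a special
form for the evolution. We consider every homogeneous unitary evolution on the
cubic lattice that moves at most one site along each axis per step, has at
most four components, and respects all 48 symmetries of the cube. We prove
that, up to equivalence, exactly one family of such evolutions propagates, and
we give it in closed form. Its wave function is necessarily a Dirac spinor and
its only parameter is the mass. It converges to the Dirac equation with an
explicit error bound and has no spurious low energy states. The speed of light
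is a fixed algebraic number, about $0.1261$ sites per step. We also show that
tetrahedral symmetry already forbids a single handed particle at every finite
range, and that evolutions of the form found here do not exist in more than
three dimensions.
\end{abstract}

\section{Introduction}
Sidharth \cite{sid} argued that minimum intervals of length and time lead to
spin half and to the Dirac equation. His argument identifies Snyder's
coordinates \cite{sny} with the Dirac matrices. It is heuristic, and it
supplies no law of evolution for the discrete space-time. Given a spacing $l$
and a time step $\tau$, the general homogeneous linear law connecting a site
with the cube of sites around it is the quantum walk
\begin{equation}
\psi(x,t+\tau)=\sum_{q\in\{-1,0,1\}^3}M_q\,\psi(x-lq,t),\label{walk}
\end{equation}
where $\psi$ has $n$ components and the $M_q$ are $n\times n$ matrices.

Much is known about (\ref{walk}). Bialynicki-Birula \cite{bb} found unitary
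walks with the Weyl and Dirac equations as limits, and Meyer \cite{mey} showed
that one component is never enough. D'Ariano and Perinotti \cite{dp} derived
the two-component walks from an isotropy principle and coupled two of them to
obtain a Dirac walk (see also \cite{ray}). The isotropy group which survives
in their classification has just four elements \cite{dep}. Mlodinow and Brun
\cite{mb} derived the Dirac matrices, assuming that the step is an ordered
product of three one-dimensional steps. More recently Gupta and Short
\cite{gs} removed the fermion doublers from a walk of this product form,
though some extra low energy solutions remain. Kerstan and Hegemann \cite{kh}
obtained a mass gap from palindromic products, and removed doublers with an
added Wilson factor. These products depend on an ordering of the axes. As
Farrelly notes \cite{far}, the usual Dirac walks lack the rotational symmetry
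of their own lattice.

We impose the whole symmetry of the cube and solve the resulting problem
completely for $n\le4$. We assume no product form, no transformation law for
the components, no time reversal invariance and no continuum limit. Section 2
shows that $\psi$ must be a Dirac spinor. Section 3 finds the unique family of
walks (Theorem 1) and its limit and spectrum (Theorem 2). To our knowledge
even the existence of such a walk is new. Section 4 treats handedness and the
dimension of space.

\section{The Origin of the Spinor}
In momentum space one step is the matrix $U(k)=\sum_qM_qe^{-ik\cdot q}$. We
require that $U(k)$ be unitary, that $n\le4$, and that
\begin{equation}
\rho(g)U(k)\rho(g)^{-1}=U(gk)\label{cov}
\end{equation}
for some projective unitary representation $\rho$ of the group of the 48
signed permutation matrices $g$. Such a walk will be called \emph{cubic}. It
is \emph{trivial} if $U$ is independent of $k$, so that nothing moves. Two
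walks are \emph{equivalent} if they are related by a constant phase, a
constant unitary change of basis, and possibly the shift
$k\to k+(\pi,\pi,\pi)$, which changes the sign of $\psi$ on alternate sites.

Put
$$s_j=\sin k_j,\qquad u_j=\sin^2(k_j/2),\qquad v_j=\cos^2(k_j/2).$$
In each variable $k_j$, every entry of $U$ is a linear combination of $v_j$,
$u_j$ and $s_j$. Corners and edges will mean those of the cube $[0,\pi]^3$. We
begin with three observations.

(a) A trigonometric polynomial $f$ with $|f|=1$ is a single term
$e^{i\phi}e^{-i\nu\cdot k}$ with $\nu$ integral. Otherwise the product of its
lexicographically highest term with the conjugate of its lowest would survive
in $|f|^2$. If $f$ is even it is constant. In particular $\det U$ is constant.

(b) If $U$ has the same value $U_0$ at all eight corners, it is trivial.
Indeed $v_j,u_j,s_j$ have means $\frac12,\frac12,0$, so the mean of $U$ over
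all $k$ is its average over the corners. The unitary matrix $U_0^{-1}U(k)$
then has mean $1$, and so equals $1$ everywhere.

(c) Along an edge $U=vU'+uU''+sW$, where $U'$ and $U''$ are the values at the
ends. If $W=0$, then $(U'+U'')/2$ is unitary and hence $U'=U''$. By
(\ref{cov}), $W$ anticommutes with the inversion $P=\rho(-1)$, and with the
half turn about a coordinate axis perpendicular to the edge. So by (b) the
walk is trivial if $P$ commutes with $U$, or if the half turns about the axes
act as scalars.

We next list the covariant functions available at this range. A scalar is even
in each $k_j$ and symmetric, so it has the form
\begin{equation}
p=\sum_{j=0}^3p_jE_j,\label{scalar}
\end{equation}
where
\begin{align*}
E_0&=v_1v_2v_3,&E_1&=u_1v_2v_3+v_1u_2v_3+v_1v_2u_3,\\
E_3&=u_1u_2u_3,&E_2&=v_1u_2u_3+u_1v_2u_3+u_1u_2v_3.
\end{align*}
The $E_j$ are non-negative with sum $1$, and $p_j$ is the value of $p$ at a
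corner with $j$ coordinates equal to $\pi$. A polar vector, $b(gk)=gb(k)$, has
\begin{equation}
b_1=s_1\,[Av_2v_3+B(u_2v_3+v_2u_3)+Cu_2u_3],\label{vector}
\end{equation}
with $b_2,b_3$ given by cyclic permutation. Axial vectors vanish: the first
component is odd in $k_2$ and $k_3$, so it is $s_2s_3$ times a function of
$k_1$, and yet it must change sign under $k_2\leftrightarrow k_3$.
Pseudoscalars vanish in the same way, being multiples of $s_1s_2s_3$.

We shall need the condition for $|p|^2+|b|^2=1$. At the corners it gives
$|p_j|=1$, and then
\begin{equation}
1-|p|^2=4\sum_{i<j}d_{ij}^2E_iE_j,\qquad d_{ij}=\tfrac12|p_i-p_j|.\label{var}
\end{equation}
The ratios $e_j=E_j/E_0$ are the elementary symmetric functions of the three
variables $t_i=u_i/v_i$, so the products $E_iE_j$ with $i\le j$ are linearly
independent. Also
$$|b_1|^2=4E_0^2\,t_1\,|A+B(t_2+t_3)+Ct_2t_3|^2 .$$
The cyclic sums needed for $|b|^2$ are
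\begin{gather*}
\textstyle\sum t_1=e_1,\qquad\sum t_1(t_2+t_3)=2e_2,\qquad\sum t_1t_2t_3=3e_3,\\
\textstyle\sum t_1(t_2+t_3)^2=e_1e_2+3e_3,\qquad\sum t_1t_2^2t_3^2=e_2e_3,\\
\textstyle\sum t_1t_2t_3(t_2+t_3)=2e_1e_3.
\end{gather*}
Comparing with (\ref{var}), we find that $|p|^2+|b|^2=1$ if and only if all
$|p_j|=1$ and
\begin{equation}
\begin{gathered}
d_{01}^2=|A|^2,\qquad d_{12}^2=|B|^2,\qquad d_{23}^2=|C|^2,\\
d_{02}^2=4\,\mathrm{Re}\,A\bar B,\qquad d_{13}^2=4\,\mathrm{Re}\,B\bar C,\qquad
d_{03}^2=6\,\mathrm{Re}\,A\bar C+3|B|^2.
\end{gathered}\label{six}
\end{equation}

We can now determine $\rho$, using some standard facts \cite{schur,bc}. After
a choice of phases, a projective representation of the 24 rotations is a
single valued or a double valued representation. Let $\epsilon(g)$ be the sign
of the permutation of the axes made by $g$, and let $D$ be the spin half
representation. The single valued irreducible representations are $1$,
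$\epsilon$, one of dimension two, the vector representation $r$, and
$\epsilon r$. The half turns about the axes act trivially in the first three.
The double valued ones are $D$, $\epsilon D$ and one of dimension four. The
rotations with $\epsilon=1$ form the tetrahedral group. Its irreducible
representations of dimension at most two are its three characters and their
products with $D$. These characters take cube roots of unity as values and are
trivial on the half turns.

Let the walk be non-trivial and normalize $P^2=1$. By (c), $P$ has both
eigenvalues. Since inversion is central, $\rho(r)P\rho(r)^{-1}=\pm P$ for each
rotation $r$. The sign is a character, so it is $1$ or $\epsilon(r)$.

\medskip\noindent\emph{The sign $\epsilon(r)$ is impossible.}
In this case a quarter turn exchanges the eigenspaces of $P$. Each then has
dimension at most two and carries a representation of the tetrahedral group.
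By (c) these are double valued. We may therefore write $P=1\otimes\sigma_3$ on
$\mathbb C^2\otimes\mathbb C^2$, with a tetrahedral rotation acting as
$D(r)\otimes\Lambda(r)$, where $\Lambda$ is a diagonal matrix of characters.
Expand
\begin{equation}
U(0)^{-1}U(k)=1-i\sum_jk_jK_j+O(|k|^2).\label{lin}
\end{equation}
The $K_j$ are Hermitian. Covariance under $P$ and the tetrahedral group gives
$$K_j=\kappa\,\sigma_j\otimes(\sigma_1\cos\phi_j+\sigma_2\sin\phi_j),$$
where $\delta=\phi_2-\phi_1$ is a multiple of $2\pi/3$. Hence
\begin{equation}
K_1^2=\kappa^2,\qquad
(K_1+K_2)^2=2\kappa^2(1-\sin\delta\;\sigma_3\otimes\sigma_3).\label{ksq}
\end{equation}

On the line $k=(\xi,0,0)$, $U$ commutes with the quarter turn $Q$ about the
first axis. The two eigenspaces of $Q^2$ are two-dimensional and invariant
under $P$. As $P$ anticommutes with $Q$, each splits into two eigenlines of
$Q$ with opposite eigenvalues.

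On the line $k=(\xi,\xi,0)$, $U$ commutes with the mirror
$\sigma_3\otimes\sigma_3$ and with the half turn $Q'$ about $(1,1,0)$. Now $Q'$
anticommutes with $P$ and with the half turn about the third axis, so it
commutes with the mirror, which is their product up to a phase. As before,
$Q'$ splits each eigenspace of the mirror into two eigenlines.

On each of the two lines $U$ is therefore diagonal in a fixed basis. By (a),
both $K_1$ and $K_1+K_2$ have integer eigenvalues. By (\ref{ksq}), $\kappa$ is
an integer and $2\kappa^2$ or $(2\pm\sqrt3)\kappa^2$ is a perfect square. So
$\kappa=0$, and by (a) $U$ is constant on both lines. Covariance makes $U$
equal at all corners other than $(\pi,\pi,\pi)$, and the same argument for the
shifted walk includes that corner. By (b) the walk is trivial, a
contradiction.

\medskip
Thus $P$ commutes with the rotations. We are free to multiply $\rho$ by
$\epsilon$ and $P$ by $-1$. In view of (c), the only possibilities left are
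\begin{equation}
\rho(g)=1\oplus\chi(g)g,\qquad\text{or}\qquad
\rho(r)=D(r)\oplus\chi(r)D(r),\quad P=1\oplus(-1),\label{cases}
\end{equation}
with $\chi=1$ or $\chi=\epsilon$. In all four cases $n=4$. The upper left
block of $U$ is a scalar $p$, because there are no axial vectors. The lower
left block is a column $b$ in the first form and a matrix $w+b\cdot\sigma$ in
the second, where
$$b(gk)=\chi(g)\,g\,b(k),\qquad w(gk)=\chi(g)\det(g)\,w(k).$$
Setting $w=0$ in the first form, unitarity gives $|p|^2+|b|^2+|w|^2=1$.

\medskip\noindent\emph{The choice $\chi=\epsilon$ is impossible.}
Here $b_1$ is a multiple of $s_1(u_2-u_3)$, and cyclically, while $w$ is a
multiple of $s_1s_2s_3$. Both $b$ and $w$ vanish on the edges $(\xi,0,0)$ and
$(\xi,\pi,\pi)$, so (\ref{var}) gives $p_0=p_1$ and $p_2=p_3$. On the line
$(\xi,\xi,0)$ we then have
$$1-|p|^2=\tfrac14d_{02}^2\,\xi^4+O(\xi^6),\qquad |b|^2=O(\xi^6),\qquad w=0.$$
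Hence $p_0=p_2$ and $|p|=1$ everywhere. The off-diagonal blocks vanish, and
(c) shows that the walk is trivial.

\medskip\noindent\emph{The representation $1\oplus g$ is impossible.}
Number the components $0,1,2,3$. At a corner $U$ commutes with the three
coordinate mirrors and so is diagonal. On an edge parallel to the first axis
it commutes with the second and third mirrors. There $U_{22}$ and $U_{33}$ are
even and of modulus one, hence constant. The other edges are similar. So the
value of $U_{jj}$ at a corner depends only on $k_j$, for $j=1,2,3$. Call it
$z$ for $k_j=0$ and $z'$ for $k_j=\pi$; by symmetry these do not depend on
$j$. Since $\det U$ is constant, $p_j=p_0(z/z')^j$.

Write $z/z'=e^{2i\gamma}$ and $\lambda=\sin^2\gamma$. By (b),
$0<\lambda\le1$. Equations (\ref{six}) become
\begin{gather*}
|A|^2=|B|^2=|C|^2=\lambda,\qquad
\mathrm{Re}\,A\bar B=\mathrm{Re}\,B\bar C=\lambda(1-\lambda),\\
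6\,\mathrm{Re}\,A\bar C+3\lambda=\lambda(3-4\lambda)^2 .
\end{gather*}
The unit numbers $A/B$ and $C/B$ have the same real part, so they are equal or
conjugate. If they are equal, the last equation reads $(3-4\lambda)^2=9$. If
they are conjugate it reads $(3-4\lambda)^2=12(1-\lambda)^2-3$, that is,
$4\lambda^2=0$. Neither has a solution in $(0,1]$.

\medskip
Only $D\oplus D$ with $P=1\oplus(-1)$ remains. \emph{In a non-trivial cubic
walk, $\psi$ has four components and transforms as a Dirac spinor.}

\section{The Dirac Equation}
As there are no axial vectors or pseudoscalars, the walk is now
\begin{equation}
U=\begin{pmatrix}p&-i\,b'\cdot\sigma\\-i\,b\cdot\sigma&p'\end{pmatrix},\label{block}
\end{equation}
with scalars $p,p'$ and polar vectors $b,b'$, all complex. The first block
column is an isometry exactly when
$$|p|^2+|b|^2+i(\bar b\times b)\cdot\sigma=1,$$
that is, when $|p_j|=1$, (\ref{six}) holds and $\bar b\times b=0$.

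If $B=0$, then (\ref{six}) makes all the $p_j$ equal, so $b=0$ and the walk is
trivial. By changing the phase of the lower components we may therefore take
$B>0$. The condition $\mathrm{Im}\,\bar b_1b_2=0$ on the planes $k_3=0$ and
$k_3=\pi$ then shows that $A$ and $C$ are real. By (\ref{six}) they are
non-negative. If $A=0$ then $p_0=p_1=p_2$, contrary to $B>0$, and similarly
$C\ne0$.

Put $A=aB$, $C=a'B$ and $y=\sqrt{aa'}$. The problem has become one of plane
geometry. We must find four distinct points $p_j/2$ on a circle of unit
diameter with
\begin{equation}
(d_{01},d_{12},d_{23},d_{02},d_{13},d_{03})
=B\,\bigl(a,\;1,\;a',\;2\sqrt a,\;2\sqrt{a'},\;\sqrt{6y^2+3}\,\bigr).\label{chords}
\end{equation}
For four points in the cyclic order $i,j,i',j'$, Ptolemy's two theorems state
that
\begin{equation}
d_{ii'}d_{jj'}=d_{ij}d_{i'j'}+d_{ji'}d_{j'i},\qquad
\frac{d_{ii'}}{d_{jj'}}=
\frac{d_{ij}d_{ij'}+d_{i'j}d_{i'j'}}{d_{ji}d_{ji'}+d_{j'i}d_{j'i'}}.\label{pt}
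\end{equation}
We apply them to the three possible orders, using the identity
$$(y^2\mp4y)^2-(6y^2+3)=(y\mp1)^2(y^2\mp6y-3).$$

For the order $0,1,2,3$, the first theorem gives $4y-y^2=\sqrt{6y^2+3}$, so
$y=1$. The second gives $a=(3a^2+1)/(a^2+3)$, or $(a-1)^3=0$. Then
$d_{02}=d_{01}+d_{12}$, which is impossible for distinct points of a circle.

For the order $0,2,1,3$, we get $y^2-4y=\sqrt{6y^2+3}$, so $y=3+2\sqrt3$. But
the triangle inequality $a\le1+2\sqrt a$ gives $a\le3+2\sqrt2$, and the same
holds for $a'$. Hence $y\le3+2\sqrt2$, a contradiction.

For the order $0,1,3,2$, the two theorems give
\begin{equation}
\sqrt{6y^2+3}=y^2+4y=\frac{a+a'-y}{y}.\label{good}
\end{equation}
Thus $y=2\sqrt3-3$ and $a+a'=16y-6$, so that
\begin{equation}
a+a'=32\sqrt3-54,\qquad aa'=21-12\sqrt3.\label{roots}
\end{equation}
The shift $k\to k+(\pi,\pi,\pi)$ exchanges $a$ and $a'$. We may therefore take
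$a\approx1.25384$ and $a'\approx0.17178$.

This configuration exists. The lengths $a,\,2\sqrt{a'},\,a',\,2\sqrt a$ are,
in this order, the sides of a cyclic quadrilateral, because the longest is
less than $2.24$ and the other three add up to more than $2.25$. By (\ref{pt})
and (\ref{good}), the product and the ratio of its diagonals both equal
$\sqrt{6y^2+3}$. The diagonals are therefore $\sqrt{6y^2+3}$ and $1$, as
(\ref{chords}) demands.

Scaling the circle to unit diameter fixes $B$. If $\vartheta$ is the angle at
the vertex $0$, then $B=d_{12}=\sin\vartheta$. The law of cosines at the
opposite vertices $0$ and $3$ gives
$$\cos\vartheta=\frac{a^2+4a-a'^2-4a'}{4(a^{3/2}+a'^{3/2})},\qquad
\cos^2\vartheta=\frac{(a+a'-2y)(a+a'+4)^2}{16(a+a'-y)^2}.$$
Substituting (\ref{roots}), we obtain
\begin{equation}
\begin{gathered}
B=\tfrac13\sqrt{33-19\sqrt3}\approx0.10057,\\
A=aB\approx0.12610,\qquad C=a'B\approx0.01728.
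\end{gathered}\label{abc}
\end{equation}
All six chords are shorter than $\frac14$ and $d_{02}$ is the longest, so the
points lie on a short arc with ends $0$ and $2$. Up to complex conjugation,
$p_j=e^{-i(\mu+\theta_j)}$, where $\mu$ is arbitrary, $\theta_0=0$, and
\begin{equation}
\begin{gathered}
\theta_1=2\arcsin A\approx0.2529,\qquad
\theta_2=2\arcsin\sqrt{4AB}\approx0.4544,\\
\theta_3=2\arcsin\sqrt{6AC+3B^2}\approx0.4198.
\end{gathered}\label{angles}
\end{equation}

It remains to find the second block column of (\ref{block}). Orthogonality to
the first gives $\bar p\,b'=p'b$. The function $p$ never vanishes, being an
average of points on a short arc. So $p'=\eta\bar p$ and $b'=\eta b$ for some
function $\eta$, and the norm of the second column gives $|\eta|=1$. Moreover
$\eta=pp'+b\cdot b'$ is an even trigonometric polynomial. By (a) it is
constant. Multiplying $U$ by $\eta^{-1/2}$ and conjugating by
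$1\oplus\eta^{1/2}$ reduces to $\eta=1$ and only shifts $\mu$. Exchanging the
two blocks then replaces $p$ by $\bar p$, which removes the last ambiguity.

With the Dirac matrices
$$\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},$$
the result is
\begin{equation}
U_\mu(k)=\sum_{j=0}^3E_j(k)\,e^{-i(\mu+\theta_j)\beta}-i\,b(k)\cdot\alpha .\label{main}
\end{equation}
Conversely, (\ref{main}) has the form (\ref{walk}) and satisfies (\ref{cov}).
It is unitary because the Dirac matrices anticommute and $|p|^2+|b|^2=1$. We
have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Every cubic walk with $n\le3$ is
trivial. For $n=4$ the non-trivial cubic walks are, up to equivalence, exactly
the walks $U_\mu$ of (\ref{main}) with $\mu$ real, where $b$ is given by
(\ref{vector}) and the constants by (\ref{roots}), (\ref{abc}) and
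(\ref{angles}).}

\medskip
We now pass to the continuum. Define the speed $c$, the mass $m$ and the
operator $H$ by
\begin{equation}
c=\frac{Al}{\tau},\qquad\mu=\frac{mc^2\tau}{\hbar},\qquad
H=-i\hbar c\,\alpha\cdot\nabla+mc^2\beta .\label{ham}
\end{equation}
Let (\ref{walk}) act on $L^2(\mathbb R^3,\mathbb C^4)$. On the wave
$e^{ik\cdot x/l}$ the operator $\tau H/\hbar$ is $h=Ak\cdot\alpha+\mu\beta$,
and $h^2=A^2|k|^2+\mu^2$. We bound the error of one step and add up the
errors, as in \cite{fs,anf}.

Since $1-E_0\le|k|^2/4$, the sum in (\ref{main}) differs in norm from
$e^{-i\mu\beta}$ by at most $2d_{02}(1-E_0)\le0.113|k|^2$. The bracket in
(\ref{vector}) lies between $Av_2v_3$ and $A$, so
$$|b_1-Ak_1|\le A|k_1|\Bigl(\frac{k_1^2}{6}+\frac{k_2^2+k_3^2}{4}\Bigr).$$
Thus $|b-Ak|\le A|k|^3/4$. Also $|b-Ak|\le2A|k|$. The geometric mean of these
bounds is at most $0.090|k|^2$. Expanding $e^{-i\mu\beta}$ and $e^{-ih}$ to
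first order costs at most $\mu^2/2$ and $h^2/2$. For all $k\in\mathbb R^3$ we
therefore have
\begin{equation}
\|U_\mu(k)-e^{-ih}\|\le\mu^2+0.211|k|^2\le14\,(\mu^2+A^2|k|^2).\label{step}
\end{equation}
Both matrices are unitary, so $N$ steps multiply this error by at most $N$.

The spectrum can be read from (\ref{main}). The eigenvalues are
$e^{\mp i\omega}$, each twice, where $0\le\omega\le\pi$ and
\begin{equation}
\sin^2\frac\omega2=\sum_{j=0}^3E_j\sin^2\frac{\mu+\theta_j}2.\label{disp}
\end{equation}
Suppose $0\le\mu<\pi/2-\theta_2$. For $j\ge1$ we have
$\theta_1\le\theta_j\le\theta_2$, and so
$$\sin^2\frac{\mu+\theta_j}2-\sin^2\frac\mu2\ge
\sin\Bigl(\mu+\frac{\theta_1}2\Bigr)\sin\frac{\theta_1}2\ge A^2 .$$
Further, $1-E_0\ge\max_ju_j$. Inserting these bounds in (\ref{disp}), and
applying Plancherel's theorem to (\ref{step}), we obtain the second result.

\medskip\noindent\textbf{Theorem 2.} \emph{If $t=N\tau$ and $\psi$ is in the
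domain of $H^2$, then}
\begin{equation}
\|U_\mu^N\psi-e^{-iHt/\hbar}\psi\|\le\frac{14\,t\tau}{\hbar^2}\,\|H^2\psi\|.\label{conv}
\end{equation}
\emph{If $0\le\mu<\pi/2-\theta_2$, then for every $k$}
\begin{equation}
\sin^2\frac\omega2\ge\sin^2\frac\mu2+A^2\max_j\sin^2\frac{k_j}2,\qquad
\omega\le\mu+\theta_2<\frac\pi2.\label{gap}
\end{equation}

\medskip
By (\ref{conv}) the walk tends to the Dirac evolution as $\tau\to0$ with $c$
and $m$ fixed. By (\ref{gap}) the energy $\hbar\omega/\tau$ has minimum exactly
$mc^2$, reached only at $k=0$. So there are no doublers, and none of the extra
low energy solutions left in \cite{gs}. The positive and negative bands also
stay far from $\omega=\pi$, where their meeting would threaten the stability
of the Dirac sea \cite{vac}.

\section{Handedness and Dimension}
In \cite{sid} discreteness was also invoked to explain the handedness of the
neutrino. Our symmetry group contains reflections, so a fair test must drop
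them. We keep only the twelve tetrahedral rotations, and allow any finite
range. This includes the body centred and face centred lattices, which are
sublattices of $\mathbb Z^3$.

Take any number $f$ of spin half species, so that rotations act as
$D\otimes1$ on $\mathbb C^2\otimes\mathbb C^f$. In (\ref{lin}) the half turns
force $K_j$ to be $\sigma_j$ times a matrix on $\mathbb C^f$, and the threefold
rotations make this matrix the same for each $j$. Thus
$$U(0)^{-1}U(k)=1-i\,(k\cdot\sigma)\otimes K+O(|k|^2).$$
When $U(0)=1$, the eigenvalues of $K$ are the speeds of the Weyl particles at
$k=0$, counted positive for one handedness and negative for the other.

Let $e=(1,0,0)$ or $(1,1,1)$. On the line $k=\xi e$ the walk commutes with a
non-trivial rotation about $e$, and so preserves the subspace with spin up
along $e$. By (a), the determinant of $U(0)^{-1}U(\xi e)$ on this subspace is
$e^{-i\nu\xi}$ for an integer $\nu$. Differentiating at $\xi=0$ gives
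$\nu=|e|\,\mathrm{tr}\,K$. So both $\mathrm{tr}\,K$ and
$\sqrt3\,\mathrm{tr}\,K$ are integers, and they must vanish.

\medskip\noindent\textbf{Theorem 3.} \emph{For every homogeneous unitary walk
of spin half species with finite range and tetrahedral symmetry,
$\mathrm{tr}\,K=0$. In particular its limit at $k=0$ cannot consist of Weyl
particles of a single handedness.}

\medskip
For two components the spin half assumption costs nothing, since in the other
projective representations the half turns are scalars and the linear term
vanishes. Tetrahedral symmetry was excluded in \cite{dep} for two-component
walks whose hops form a single orbit, up to sign. Theorem 3 excludes a Weyl
limit for every finite set of hops. It differs from the Nielsen--Ninomiya
theorem \cite{nn} in placing the partner of opposite handedness at the same
momentum. A different obstruction, in two dimensions, is given in \cite{bee}.

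The integer $\nu$ is the flow of a one-dimensional walk \cite{kit,gnvw}.
Restriction to lines of symmetry was used by Horv\'ath \cite{hor} against
chiral actions of finite range. The appeal to an irrational diagonal recalls
Weyl's tile argument \cite{weyl}.

Finally we ask whether (\ref{main}) has an analogue in $d\ge4$ dimensions. By
this we mean a unitary walk
\begin{equation}
U=\mathrm{Re}\,p+i\beta\,\mathrm{Im}\,p-i\sum_{j=1}^db_j\alpha_j\label{high}
\end{equation}
with hops in $\{-1,0,1\}^d$. Here $\beta,\alpha_1,\dots,\alpha_d$ are
anticommuting Hermitian matrices of square one, $p$ is a scalar, and $b$ is a
real polar vector under signed permutations. Then
$b_1=s_1\sum_{j=0}^{d-1}B_jE_j(k_2,\dots,k_d)$, where $E_j$ is again the sum of
the products with $j$ factors $u$ and the other factors $v$.

Set $i$ of the variables $k_4,\dots,k_d$ equal to $\pi$ and the rest to zero.
Unitarity reduces to (\ref{six}) with $(A,B,C)=(B_i,B_{i+1},B_{i+2})$. By
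Section 3, each such triple either vanishes or is a non-zero multiple of
$(a,1,a')$ or $(a',1,a)$. Consecutive triples overlap, so if one vanishes they
all do. In that case $b=0$, and $p$ is constant by (a). Otherwise both
$B_2/B_1$ and $B_1/B_2$ belong to $\{a,a'\}$. This is impossible, because none
of $a^2$, $aa'$, $a'^2$ equals $1$.

\medskip\noindent\textbf{Theorem 4.} \emph{For $d\ge4$ every walk of the form
(\ref{high}) is trivial.}

\medskip
For $d=2$ one need only inscribe a triangle with sides $A$, $B$, $2\sqrt{AB}$
in the circle, and the ratio $A/B$ can be varied. For $d=1$ there is a single
free chord. Three is thus the only dimension in which these walks exist and
have no continuous parameter besides the mass.

\section{Discussion}
1. The angles $\theta_j$ act as a momentum dependent mass. This is Wilson's
mechanism \cite{wil}, which has been built into unitary walks before
\cite{arn,kh}. Here it is forced, and its strength is determined: by
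(\ref{six}), equal $p_j$ would give $b=0$. As with Wilson fermions, chiral
symmetry is recovered only in the limit.

\medskip\noindent
2. Time reversal and charge conjugation were not assumed, but both hold
exactly. Let $\mathcal T$ be the usual antiunitary operator that reverses
$\alpha$ and preserves $\beta$, and $\mathcal C$ the one that preserves
$\alpha$ and reverses $\beta$. Then (\ref{main}) gives
$\mathcal TU_\mu(k)\mathcal T^{-1}=U_\mu(-k)^{-1}$ and
$\mathcal CU_\mu(k)\mathcal C^{-1}=U_\mu(-k)$.

\medskip\noindent
3. The two spin states have equal energy at every $k$. For $\mu=0$,
(\ref{disp}) gives $\omega^2=A^2|k|^2+O(|k|^4)$, without the anisotropic term
$k_1k_2k_3$ of the walks in \cite{bb,dp}. Lorentz invariance itself holds only
in the limit. In particular the strict bound on signals, one site per step
along each axis, exceeds $c$.

\medskip\noindent
4. The same family has a second Dirac limit, near $\mu=-\theta_3$ and
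$k=(\pi,\pi,\pi)$, with speed $Cl/\tau$. It corresponds to the other labelling
of $a$ and $a'$ in (\ref{roots}). It occurs at a different value of $\mu$, so
it is not a doubler.

\medskip\noindent
5. By (\ref{ham}), $\mu$ is the ratio of $\tau$ to the Compton time. The bound
(\ref{conv}) is useful when this ratio is small. Our results therefore give no
support to placing the discreteness at the Compton scale itself. Nor do they
bear on the quark model or the cosmology of \cite{sid}.

\medskip\noindent
6. The uniqueness in Theorem 1 depends on the range and on $n\le4$, since
products and direct sums of the $U_\mu$ are again symmetric. We have treated
the free particle only. A scalar potential can be added as a phase at each
site, but we have not found an exactly unitary coupling to a vector potential
at the same range.

\section{Conclusion}
For a wave function of at most four components on a cubic space-time lattice,
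unitarity, one-site locality and the symmetry of the cube determine the law of
motion up to the mass. They force spin half and two spinors of opposite
parity, and they give the Dirac equation in the limit, free of spurious low
energy states. Rotational symmetry and finite range already exclude a lone
handed particle, and walks of the form we have found do not exist above three
dimensions.

\begin{thebibliography}{99}
\bibitem{sid} B.G. Sidharth, ``The Universe of Chaos and Quanta'', arXiv
preprint, February 1999.
\bibitem{sny} H.S. Snyder, Phys. Rev. 71 (1947) 38.
\bibitem{bb} I. Bialynicki-Birula, Phys. Rev. D 49 (1994) 6920.
\bibitem{mey} D.A. Meyer, Phys. Lett. A 223 (1996) 337.
\bibitem{dp} G.M. D'Ariano and P. Perinotti, Phys. Rev. A 90 (2014) 062106.
\bibitem{ray} P. Raynal, ``Simple derivation of the Weyl and Dirac quantum
cellular automata'', arXiv:1703.05890.
\bibitem{dep} G.M. D'Ariano, M. Erba and P. Perinotti, ``Isotropic quantum
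walks on lattices and the Weyl equation'', arXiv:1708.00826.
\bibitem{mb} L. Mlodinow and T.A. Brun, Phys. Rev. A 97 (2018) 042131.
\bibitem{gs} C. Gupta and A.J. Short, ``Fermion Doubling in Dirac Quantum
Walks'', arXiv:2601.15885.
\bibitem{kh} S.F. Kerstan and N. Hegemann, ``Palindromic Dirac Walks: Quantum
Circuits for Atoms and Molecules'', arXiv:2612.37606.
\bibitem{far} T. Farrelly, ``Insights from Quantum Information into
Fundamental Physics'', arXiv:1708.08897.
\bibitem{schur} I. Schur, J. Reine Angew. Math. 139 (1911) 155.
\bibitem{bc} C.J. Bradley and A.P. Cracknell, \emph{The Mathematical Theory of
Symmetry in Solids}, Clarendon Press, Oxford, 1972.
\bibitem{fs} T.C. Farrelly and A.J. Short, ``Discrete Spacetime and
Relativistic Quantum Particles'', arXiv:1312.2852.
\bibitem{anf} P. Arrighi, V. Nesme and M. Forets, J. Phys. A 47 (2014) 465302.
\bibitem{vac} C. Gupta and A.J. Short, ``The Dirac Vacuum in Discrete
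Spacetime'', Quantum 9 (2025) 1845.
\bibitem{nn} H.B. Nielsen and M. Ninomiya, Nucl. Phys. B 185 (1981) 20.
\bibitem{bee} C.W.J. Beenakker, J. S\'anchez Fern\'an and J. Tworzyd{\l}o,
``Fragile single-cone Dirac quantum walks in two dimensions'',
arXiv:2607.05112.
\bibitem{kit} A. Kitaev, Ann. Phys. 321 (2006) 2.
\bibitem{gnvw} D. Gross, V. Nesme, H. Vogts and R.F. Werner, Commun. Math.
Phys. 310 (2012) 419.
\bibitem{hor} I. Horv\'ath, ``Ginsparg-Wilson-L\"uscher Symmetry and
Ultralocality'', arXiv:hep-lat/9901014.
\bibitem{weyl} H. Weyl, \emph{Philosophy of Mathematics and Natural Science},
Princeton University Press, 1949.
\bibitem{wil} K.G. Wilson, in \emph{New Phenomena in Subnuclear Physics}, ed.
A. Zichichi, Plenum, New York, 1977.
\bibitem{arn} P. Arnault, ``Clifford algebra from quantum automata and unitary
Wilson fermions'', arXiv:2105.12314.
\end{thebibliography}
\end{document}
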